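\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ee{{\mathbf e}}
\def\hh{{\mathbf h}}
\def\HH{{\mathbf H}}
\def\FF{{\mathbf F}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\B{{\mathcal B}}
\def\Spr{{\mathcal S}}
\def\T{{\mathcal T}}
\def\Com{{\mathcal C}}
\def\g{{\mathfrak g}}
\def\bb{{\mathfrak b}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}
\def\uu{{\mathfrak u}}
\def\tg{{\mathfrak t}}
\def\ag{{\mathfrak a}}
\def\lev{{\mathfrak l}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Hook}{Hook}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
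\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Springer characters of commuting pairs]{Springer characters of commuting pairs and a hook formula for nilpotent pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Springer theory from nilpotent elements to commuting pairs. To two commuting nilpotent elements of a semisimple Lie algebra we attach a virtual character of the Weyl group, whose degree is the Euler characteristic of the variety of Borel subalgebras containing both. For a nilpotent pair in the sense of Ginzburg, it lifts to the graded Hecke algebra, and exchanging the two elements multiplies it by the sign. For a class of pairs which contains the principal ones and generalizes skew diagrams, it comes from a simple module in Young's seminormal form. The dimension of this module is given by a hook formula, corrected by a multiplicity of the commuting variety. In particular, for a principal pair $(e_1,e_2)$ in any type, the components of the Springer fibre of $e_1$ are indexed by standard tableaux, and their number is the order of the Weyl group divided by the product of the hook lengths.
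\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a complex semisimple Lie algebra of rank $r$, with adjoint group $G$ and Weyl group $W$. Following V.~Ginzburg \cite{G}, a pair $\ee=(e_1,e_2)$ of commuting elements is a nilpotent pair if there are commuting semisimple elements $h_1,h_2$, with rational eigenvalues, such that $[h_i,e_j]=\delta_{ij}e_j$. It is principal if its centralizer $Z(\ee)$ has dimension $r$. Ginzburg expected these pairs to play in representation theory a role similar to that of nilpotent elements, and to carry Young's construction from the symmetric groups to all Weyl groups.

Their structure has since been studied in detail. A.~Elashvili and D.~Panyushev \cite{EP} classified the principal pairs, and the distinguished ones in the classical types. Panyushev \cite{P1,P2} introduced wonderful and almost principal pairs. R.~Yu \cite{Y} described the centralizers of the classical distinguished pairs by means of skew diagrams. The link with representations has remained confined to principal pairs. To these Ginzburg attached an irreducible representation of $W$ \cite[\S4]{G}, and G.~Bellamy and Ginzburg \cite{BG} computed the bigraded character of an associated algebra of dimension $|W|$. As far as we know, there has been no counterpart of the construction which makes nilpotent elements useful, namely the action of $W$ on the cohomology of a Springer fibre. The purpose of this paper is to provide one.

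In the first part, we attach a virtual character $F_{x,y}$ of $W$ to any two commuting nilpotent elements $x,y$. Its degree is the Euler characteristic of the variety of Borel subalgebras containing $x$ and $y$, and $F_{x,0}$ is the total Springer representation of $x$ (Theorem \ref{spr}). For any nilpotent pair, $F_{e_1,e_2}$ is the restriction of a virtual module over the graded Hecke algebra whose weight multiplicities are again Euler characteristics. It follows that $F_{e_2,e_1}=\sgn\otimes F_{e_1,e_2}$ (Theorem \ref{lift}).

In the second part, we consider the wonderful pairs for which $(h_1,h_2)$ is regular and integral. We call them skew. They include all principal pairs, all distinguished pairs in $\mathfrak{sl}_n$, and the pairs listed in \cite[Theorem 5.1]{Y}. A standard tableau of $\ee$ is a Borel subalgebra containing $e_1,e_2,h_1,h_2$. We prove that the virtual module of a skew pair is a simple module with a basis indexed by the set $\Tab(\ee)$ of standard tableaux (Theorem \ref{semi}). We then prove (Theorem \ref{hook}) that
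$$
\Card\Tab(\ee)=\frac{|W|\,\mu(\ee)}{\Hook(\ee)} .
$$
Here $\Hook(\ee)$ is a product of hook lengths, read off from the bigradings of $\g$ and $Z(\ee)$, and $\mu(\ee)$ is a multiplicity of the commuting variety at $\ee$. If $\ee$ is principal, then $\mu(\ee)=1$, and the tableaux index the irreducible components of the Springer fibres of both $e_1$ and $e_2$ (Corollary \ref{princ}). Thus the hook formula for Young diagrams and the expression of $|W|$ as the product of the degrees are two cases of one identity. No classification is used in the proofs.

Several of our tools come from earlier work. Vanishing cycles at a conormal vector are used to define packets of representations in \cite{ABV,CFMMX}. In type A, the Euler characteristics of Theorem \ref{lift} are those underlying Lusztig's semicanonical basis \cite{L3}. The seminormal formulas are Young's. They were extended to all root systems by A.~Ram \cite{Ra}, and the modules of Section 3 are graded versions of some of his calibrated modules; what is new there is that nilpotent pairs produce them and that they afford $F_{e_1,e_2}$. Our tableaux are the adapted Borel subalgebras of \cite{BG}. The localization in Section 5 is a Chow-theoretic version of the one carried out in \cite{BG} for principal pairs, extended to singular points of the commuting variety.

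For arbitrary commuting pairs, $F_{x,y}$ can have negative coefficients (Example \ref{neg}). We do not know whether it is a true character for every wonderful pair.

Section 1 constructs $F_{x,y}$ and Section 2 lifts it to the Hecke algebra. Section 3 treats skew pairs, Section 4 the components of Springer fibres, and Section 5 the hook formula.

\section{The Springer character of a commuting pair}

Let $\kappa$ be the Killing form, $\B$ the variety of Borel subalgebras, and $N=\dim\B$. The nilradical of a parabolic subalgebra $\pp$ is $\nn_\pp$. We write $\B_x$ for the set of $\bb\in\B$ containing $x$, and $\B_{x,y}=\B_x\cap\B_y$. The group $W$ acts on the abstract Cartan subalgebra $\ag=\bb/\nn_\bb$. The simple roots are $\alpha_1,\dots,\alpha_r$, the roots of $\nn_\bb$ being positive, and the simple reflections are $\sigma_1,\dots,\sigma_r$. For $J\subset\{1,\dots,r\}$, let $W_J$ be the corresponding subgroup and $\mathcal P_J$ the variety of parabolic subalgebras of type $J$. The Euler characteristic is denoted by $\chi$.

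Let $X$ be a vector space, $f$ a linear form on $X$, and $x$ a point with $f(x)=0$. For a bounded constructible complex $K$ on $X$, let $\psi_fK$ be its complex of nearby cycles, with monodromy $T$, and set
$$
\Lambda_{f,x}(K)=\sum_i(-1)^i\Big(\dim \mathcal H^i(K)_x-\tr\big(T,\mathcal H^i(\psi_fK)_x\big)\Big).
$$
This number is additive on distinguished triangles. In all the cases below, the eigenvalues of $T$ are roots of unity. So $\Lambda_{f,x}(K)$ is an algebraic integer, and it is an integer if $K$ is defined over $\Q$.

We shall use A'Campo's theorem \cite{A}: the Lefschetz number of the monodromy of a holomorphic function on a manifold is $0$ at a critical point. At a non-critical point, it is of course $1$.

\begin{Lemma}\label{tool}
\textup{a)} Let $\pi:Y\to X$ be proper, with $Y$ smooth. Then $\Lambda_{f,x}(R\pi_*\C)$ is the Euler characteristic of the set of critical points of $f\circ\pi$ lying in $\pi^{-1}(x)$.

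\textup{b)} Let $\C^*$ act linearly on $X$, preserving $f$, and let $X^0$ be the fixed subspace. If $x\in X^0$ and $K$ is equivariant, then $\Lambda_{f,x}(K)=\Lambda_{f|X^0,x}(K|_{X^0})$.
\end{Lemma}

\begin{proof}
a) Nearby cycles commute with proper direct images, so the stalk of $\psi_fR\pi_*\C$ at $x$ is $R\Gamma(\pi^{-1}(x),\psi_{f\circ\pi}\C)$. Decompose $\psi_{f\circ\pi}\C$ according to the eigenvalues of $T$. We see that the alternating trace of $T$ is the integral over $\pi^{-1}(x)$, with respect to $\chi$, of the local Lefschetz numbers. By A'Campo's theorem, it is the Euler characteristic of the set of non-critical points. Subtracting it from $\chi(\pi^{-1}(x))$ gives a).

b) By additivity, it suffices to show that $\Lambda_{f,x}(K)=0$ when $K|_{X^0}=0$. Choose a small closed ball centred at $x$ and stable under the circle $S^1\subset\C^*$. For small $t\ne0$, its intersection $M_t$ with $f^{-1}(t)$ is compact and $S^1$-stable, and $H^*(M_t,K)$ is the stalk of $\psi_fK$ at $x$. The points where $K$ has a non-zero stalk have finite stabilizers. Hence $H^*_{S^1}(M_t,K)$ has finite total dimension. As $t$ goes round a small circle, the Gysin sequence
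$$
\cdots\to H^{i-2}_{S^1}(M_t,K)\to H^i_{S^1}(M_t,K)\to H^i(M_t,K)\to H^{i-1}_{S^1}(M_t,K)\to\cdots
$$
is an exact sequence of local systems. The equivariant terms cancel in the alternating sum of the traces of the monodromy. So the alternating trace on $H^*(M_t,K)$ is zero, and so is the stalk $K_x$.
\end{proof}

Let us recall Springer theory in the form given in \cite{BM}. Let $\pi_J$ be the projection of $\{(\pp,\xi):\pp\in\mathcal P_J,\ \xi\in\nn_\pp\}$ to $\g$, and $\Spr=R\pi_{\emptyset*}\C$. The group $W$ acts on $\Spr$, hence on $H^*(\B_\xi)$ for $\xi$ nilpotent. We normalize the action so that it is trivial on $H^0$. Then
$$
\Spr=\bigoplus_{E\in\mathrm{Irr}\,W}E\otimes\Spr_E .
$$
Each $\Spr_E$ is defined over $\Q$ and is $G\times\C^*$-equivariant. It is supported on the closure of a nilpotent orbit $O_E$, and on $O_E$ it is a local system placed in an even degree. The top cohomology $H^{\mathrm{top}}(\B_\xi)$ is the sum of the $E$ with $O_E=G\xi$, each with multiplicity the rank of this local system. Finally, the part of $\Spr$ on which $W_J$ acts by the sign is an even shift of $R\pi_{J*}\C$.

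\begin{Definition}
Let $x,y$ be commuting nilpotent elements and $f=\kappa(\cdot,y)$, so that $f(x)=0$. The {\bf Springer character} of $(x,y)$ is the virtual character
$$
F_{x,y}=\sum_{E\in\mathrm{Irr}\,W}\Lambda_{f,x}(\Spr_E)\,E .
$$
\end{Definition}

\begin{Theorem}\label{spr}
\textup{a)} For every $J$, the multiplicity of $\sgn$ in the restriction of $F_{x,y}$ to $W_J$ is
$$
\chi\{\pp\in\mathcal P_J:\ x\in\nn_\pp,\ y\in\pp\}.
$$
In particular, $F_{x,y}$ has degree $\chi(\B_{x,y})$.

\textup{b)} $F_{x,0}$ is the character of $H^*(\B_x)$.

\textup{c)} If $E$ occurs in $F_{x,y}$, then $x\in\overline{O_E}$. The sum of the terms with $O_E=Gx$ is $H^{\mathrm{top}}(\B_x)$.
\end{Theorem}

\begin{proof}
The multiplicity in a) is $\Lambda_{f,x}(R\pi_{J*}\C)$. The image of the differential of $\pi_J$ at $(\pp,x)$ is $[\g,x]+\nn_\pp$. The form $f$ vanishes on $[\g,x]$ because $[x,y]=0$, and it vanishes on $\nn_\pp$ if and only if $y\in\pp$. So a) follows from Lemma \ref{tool}~a).

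If $y=0$, then $\psi_f=0$. This gives b), since $\B_x$ has no odd cohomology \cite{DLP}.

The first assertion of c) is clear. If $O_E=Gx$, then near $x$ the complex $\Spr_E$ is a local system on the manifold $Gx$, in an even degree, and $x$ is a critical point of $f|_{Gx}$. By A'Campo's theorem, $\Lambda_{f,x}(\Spr_E)$ is the rank of this local system.
\end{proof}

\begin{Example}\label{neg}
In $\mathfrak{sl}_n$, part a) determines $F_{x,y}$. Take $n=3$, $y$ regular nilpotent and $x=y^2$. The multiplicities in a) are $1,1,0$ for $\Card J=0,1,2$. So $F_{x,y}$ is the reflection character minus the trivial character.
\end{Example}

\section{Nilpotent pairs and the graded Hecke algebra}

From now on, $\ee=(e_1,e_2)$ is a nilpotent pair, given together with an associated semisimple pair $\hh=(h_1,h_2)$. We write $F_\ee=F_{e_1,e_2}$ and $\B_\ee=\B_{e_1,e_2}$. Let $\g_{p,q}$ be the joint eigenspaces of $\hh$, and $Z_{p,q}(\ee)=Z(\ee)\cap\g_{p,q}$. Put
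$$
s=h_1-h_2,
$$
and let $\g(k)$ be the eigenspaces of $\ad s$. Thus $e_1\in\g(1)$ and $e_2\in\g(-1)$. If $\bb\in\B$ contains $s$, let $s_\bb$ be the image of $s$ in $\ag$. For $\lambda\in\ag$, set $\B^\lambda=\{\bb\in\B_s: s_\bb=\lambda\}$. This is a closed orbit of $Z_G(s)$, or is empty.

The graded Hecke algebra $\HH$ is generated by $\C[W]$ and the symmetric algebra $S(\ag^*)$, with the relations
\begin{equation}\label{cross}
\sigma_i\,\omega-\sigma_i(\omega)\,\sigma_i=\langle\omega,\alpha_i^\vee\rangle\qquad(\omega\in\ag^*).
\end{equation}
As a vector space, it is $\C[W]\otimes S(\ag^*)$. The multiplicity of $\lambda\in\ag$ in a finite-dimensional module is the dimension of the corresponding generalized eigenspace of $S(\ag^*)$. We need two known results.

\smallskip
\noindent(H1) (\cite{L1}; see also \cite[\S8.2]{CG}.) Let $\xi\in\g(1)$ and let $A_\xi$ be the component group of $Z_G(s)\cap Z_G(\xi)$. There is a finite-dimensional $\HH$-module $X_\xi$, the standard module, with a commuting action of $A_\xi$. Its class as a $W\times A_\xi$-module is $\sum(-1)^iH^i(\B_\xi)$. The class of its generalized eigenspace of weight $\lambda$, as an $A_\xi$-module, is $\sum(-1)^iH^i(\B_\xi\cap\B^\lambda)$.

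\smallskip
\noindent(H2) (\cite[Theorem 5.5]{EM}, with \cite{L2} for the passage between affine and graded Hecke algebras.) The weight multiplicity functions of the simple $\HH$-modules with real central character are linearly independent.
\smallskip

All the modules below have the central character of $s$, or of $-s$, which is real.

\begin{Theorem}\label{lift}
For every nilpotent pair, there is a unique virtual $\HH$-module $\FF_\ee$ in which each $\lambda\in\ag$ has multiplicity $\chi(\B_\ee\cap\B^\lambda)$. Its restriction to $W$ is $F_\ee$. Moreover,
$$
F_{e_2,e_1}=\sgn\otimes F_{e_1,e_2}.
$$
\end{Theorem}

\begin{proof}
Uniqueness follows from (H2). Let $f=\kappa(\cdot,e_2)$, and write $\Lambda$ for the functional $\Lambda_{f,e_1}$ on complexes on $\g(1)$. The group $Z_G(s)$ has finitely many orbits in $\g(1)$; let $\xi$ run over a set of representatives. For $\rho\in\mathrm{Irr}\,A_\xi$, let $c_{\xi,\rho}$ be the value of $\Lambda$ on the corresponding local system, extended by zero. By additivity, every $Z_G(s)$-equivariant complex $K$ on $\g(1)$ satisfies
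\begin{equation}\label{add}
\Lambda(K)=\sum_{\xi,\rho}c_{\xi,\rho}\sum_i(-1)^i\,[\mathcal H^i(K)_\xi:\rho].
\end{equation}
Define, at first with complex coefficients,
$$
\FF_\ee=\sum_{\xi,\rho}c_{\xi,\rho}\,\mathrm{Hom}_{A_\xi}(\rho,X_\xi).
$$

Let $\pi$ be the projection to $\g(1)$ of the smooth variety
$$
\{(\bb,\xi):\ \bb\in\B^\lambda,\ \xi\in\nn_\bb\cap\g(1)\}.
$$
Its fibre over $\xi$ is $\B_\xi\cap\B^\lambda$. By (H1) and \eqref{add}, the multiplicity of $\lambda$ in $\FF_\ee$ is $\Lambda(R\pi_*\C)$. The image of $d\pi$ at $(\bb,e_1)$ is $[\g(0),e_1]+\nn_\bb\cap\g(1)$. Since $\nn_\bb$ is graded and $e_2\in\g(-1)$, the form $f$ vanishes on this image if and only if $e_2\in\bb$. By Lemma \ref{tool}~a), the multiplicity is $\chi(\B_\ee\cap\B^\lambda)$. By (H2), the coefficients of the simple modules in $\FF_\ee$ are therefore rational. They are also algebraic integers, so they are integers.

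Next, by (H1) and \eqref{add}, the multiplicity of $E\in\mathrm{Irr}\,W$ in $\FF_\ee$ is $\Lambda(\Spr_E|_{\g(1)})$. Choose $m>0$ such that $ms$ has integral eigenvalues, and let $t\in\C^*$ act on $\g(k)$ by $t^{m(k-1)}$. This action comes from a one-parameter subgroup of $G\times\C^*$. It preserves $f$, and its fixed subspace is $\g(1)$. By Lemma \ref{tool}~b), the multiplicity is $\Lambda_{f,e_1}(\Spr_E)$. So $\FF_\ee$ restricts to $F_\ee$.

Finally, exchanging the two members of $\ee$ and of $\hh$ preserves $\B_\ee$ and replaces $s$ by $-s$. So it changes the sign of all the weights. The automorphism $\sigma_i\mapsto-\sigma_i$, $\omega\mapsto-\omega$ of $\HH$ has the same effect. By uniqueness, $\FF_{e_2,e_1}$ is the twist of $\FF_{e_1,e_2}$ by this automorphism. Restricting to $W$ gives the last assertion.
\end{proof}

\section{Skew pairs and their standard tableaux}

Set $Z_+(\ee)=\bigoplus_{p,q\ge0}Z_{p,q}(\ee)$.

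\begin{Definition}
The pair $\ee$ is {\bf skew} if $\tg=\g_{0,0}$ is a Cartan subalgebra, the eigenvalues of $\hh$ are integers, and $\dim Z_+(\ee)=r$. A {\bf standard tableau} of $\ee$ is a Borel subalgebra containing $e_1,e_2,h_1,h_2$. The set of standard tableaux is $\Tab(\ee)$.
\end{Definition}

Principal pairs are skew, and they satisfy $Z(\ee)=Z_+(\ee)$ \cite[Theorem 1.2 and Proposition 1.9]{G}. By \cite[Theorem 5.1]{Y}, so is the pair attached to a connected skew diagram in type A, or to a single centrally symmetric one in types B, C and D. In type A, a standard tableau is a flag of coordinate subspaces stable under $\ee$. This is the same as a standard Young tableau of the diagram.

In the rest of the paper, $\ee$ is skew. The next lemma is essentially in \cite[\S2]{P1}; we include a proof.

\begin{Lemma}\label{lef}
Let $p,q\ge0$. The maps $\ad e_1:\g_{p,q}\to\g_{p+1,q}$ and $\ad e_2:\g_{p,q}\to\g_{p,q+1}$ are onto, and the Koszul complex of $\ee$ gives an exact sequence
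$$
0\to Z_{p,q}(\ee)\to\g_{p,q}\to\g_{p+1,q}\oplus\g_{p,q+1}\to\g_{p+1,q+1}\to0 .
$$
Moreover, $Z_{-p,-q}(\ee)=0$ if $(p,q)\ne(0,0)$.
\end{Lemma}

\begin{proof}
Let $d$ be an operator of degree $1$ on a finite-dimensional space $\bigoplus_{k\ge0}V_k$. Then $\dim\ker d\ge\dim V_0$, with equality if and only if all the maps $V_k\to V_{k+1}$ are onto.

Let $Y_p$ be the kernel of $\ad e_2$ on $\bigoplus_{q\ge0}\g_{p,q}$. The remark above gives $\dim Y_p\ge\dim\g_{p,0}$. Applied to $\ad e_1$ on $\bigoplus_{p\ge0}Y_p$, it gives
$$
r=\dim Z_+(\ee)\ge\dim Y_0\ge r .
$$
So $\ad e_1:Y_p\to Y_{p+1}$ is onto for all $p\ge 0$, and $\ad e_2:\g_{0,q}\to\g_{0,q+1}$ is onto for all $q\ge0$. By symmetry, $\ad e_1:\g_{p,0}\to\g_{p+1,0}$ is onto, and $\ad e_2$ maps $\g_{p,q}\cap\ker\ad e_1$ onto $\g_{p,q+1}\cap\ker\ad e_1$. Consequently,
\begin{align*}
\dim Y_p-\dim Y_{p+1}=\sum_{q\ge0}\dim Z_{p,q}(\ee)&=\dim(\g_{p,0}\cap\ker\ad e_1)\\
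&=\dim\g_{p,0}-\dim\g_{p+1,0}.
\end{align*}
Hence $\dim Y_p=\dim\g_{p,0}$ for all $p\ge0$. This proves the surjectivity for $e_2$, and that for $e_1$ follows by symmetry.

It remains to check exactness at the term $\g_{p+1,q}\oplus\g_{p,q+1}$. Let $(\xi_1,\xi_2)$ satisfy $[e_2,\xi_1]=[e_1,\xi_2]$. Subtracting a coboundary, we may assume $\xi_2=0$. Then $\xi_1\in Y_{p+1}=[e_1,Y_p]$, so $(\xi_1,0)$ is a coboundary. Finally, $Z_{-p,-q}(\ee)$ is orthogonal to $[e_1,\g]+[e_2,\g]$, which contains $\g_{p,q}$ if $(p,q)\neq(0,0)$.
\end{proof}

A root $\alpha$ of $\tg$ has a bidegree $(p,q)=(\alpha(h_1),\alpha(h_2))\ne(0,0)$ and a {\bf content} $\alpha(s)=p-q$. We call it {\bf northeast} if $p,q\ge0$, and {\bf mixed} if $pq<0$. The content of a mixed root has absolute value at least $2$. Let $R_{p,q}$ be the set of roots of bidegree $(p,q)$.

\begin{Lemma}\label{roots}
\textup{a)} A Borel subalgebra containing $\tg$ is a standard tableau if and only if the roots of $R_{1,0}\cup R_{0,1}$ are positive, if and only if all northeast roots are positive. In particular, $\Tab(\ee)$ is not empty.

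\textup{b)} A simple root of a standard tableau lies in $R_{1,0}\cup R_{0,1}$ or is mixed. Reflecting in it gives a standard tableau if and only if it is mixed.

\textup{c)} The root subsystem generated by two simple roots of a standard tableau contains no root of content zero.
\end{Lemma}

\begin{proof}
Since $[e_1,\tg]=\g_{1,0}$, the element $e_1$ has a non-zero component along every root of $R_{1,0}$. The same holds for $e_2$ and $R_{0,1}$. By Lemma \ref{lef}, a northeast root of bidegree $(p,q)$ with $p+q\ge2$ is the sum of a root of $R_{1,0}$ and a root of $R_{p-1,q}$ if $p\ge1$. Likewise, it is the sum of a root of $R_{0,1}$ and a root of $R_{p,q-1}$ if $q\ge1$. This proves the equivalences in a), and also b). The Borel subalgebra defined by $ah_1+bh_2$, for generic $a,b>0$, is a standard tableau.

Let $\Phi$ be a subsystem as in c). If a root of $\Phi$ is a sum of two positive roots, both belong to $\Phi$. Suppose that $\Phi$ contains a root of bidegree $(k,k)$; we may assume $k\ge1$. Decomposing it repeatedly, we find a root $\gamma\in\Phi\cap R_{1,1}$, and $\gamma=\alpha+\beta$ with $\alpha\in\Phi\cap R_{1,0}$ and $\beta\in\Phi\cap R_{0,1}$. As $\Phi$ has rank $2$, its roots are then determined by their bidegrees. So this decomposition of $\gamma$ is unique. The component of $[e_1,e_2]$ along $\gamma$ is therefore the bracket of the $\alpha$-component of $e_1$ with the $\beta$-component of $e_2$. This is not zero, a contradiction.
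\end{proof}

For a Borel subalgebra $\bb\supset\tg$, let $c_i(\bb)=\alpha_i(s_\bb)$ be the content of its $i$-th simple root, and let $\bb^i$ be obtained by reflecting in this root. Then $s_{\bb^i}=\sigma_is_\bb$. Let $M_\ee$ be the vector space with basis $(v_\bb)_{\bb\in\Tab(\ee)}$, and put $v_\bb=0$ if $\bb\notin\Tab(\ee)$.

\begin{Theorem}\label{semi}
The formulas
\begin{equation}\label{young}
\omega\,v_\bb=\omega(s_\bb)\,v_\bb,\qquad
\sigma_i\,v_\bb=\frac1{c_i(\bb)}\,v_\bb+\Big(1+\frac1{c_i(\bb)}\Big)v_{\bb^i}
\end{equation}
make $M_\ee$ a simple $\HH$-module, whose class is $\FF_\ee$. In particular, $F_\ee$ is the character of a representation of $W$ of dimension $\Card\Tab(\ee)$.
\end{Theorem}

\begin{proof}
By Lemma \ref{roots}~b), $c_i(\bb)\ne0$, and $c_i(\bb)=\pm1$ exactly when $\bb^i$ is not a tableau. Since $c_i(\bb^i)=-c_i(\bb)$, the relations $\sigma_i^2=1$ and \eqref{cross} are immediate.

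Let us check the braid relation for $\sigma_i,\sigma_j$. Fix a tableau, let $\Phi$ be generated by its $i$-th and $j$-th simple roots, and let $\mathcal O$ be its orbit under the Weyl group of $\Phi$. By Lemma \ref{roots}~c), the formulas \eqref{young} for $\sigma_i,\sigma_j$ make sense on the space $V$ with basis $(v_\bb)_{\bb\in\mathcal O}$, where no vector is set equal to zero. They satisfy the braid relation on $V$. Indeed, for generic $s\in\tg$ they describe a principal series module in the basis given by the normalized intertwiners $(\sigma_k\alpha_k-1)(\alpha_k+1)^{-1}$, which are involutions satisfying the braid relations \cite[\S5]{L2}. The identity persists as long as no root of $\Phi$ vanishes on $s$.

Let $V'\subset V$ be spanned by the $v_\bb$ such that all the roots of $\Phi\cap R_{0,1}$ are positive for $\bb$. Let $V''\subset V'$ be spanned by those for which, in addition, some root of $\Phi\cap R_{1,0}$ is negative. To leave either subspace, one must reflect in a simple root of content $-1$, and the coefficient of $v_{\bb^i}$ or $v_{\bb^j}$ is then zero. So $V'$ and $V''$ are stable. By Lemma \ref{roots}~a), the quotient $V'/V''$ is the span of the tableaux in $\mathcal O$, with the stated action. Hence $M_\ee$ is an $\HH$-module.

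If two tableaux have the same weight $s_\bb$, they differ by an element of the stabilizer of $s$. This is the Weyl group of the roots of content zero. Each of these roots is northeast up to sign, so it has the same sign for both tableaux, and the element is trivial. The weights are thus distinct, and every submodule is spanned by basis vectors. The tableaux correspond to the Weyl chambers in a convex cone, so any two are joined by a chain of adjacent tableaux. Along such a chain, the coefficients $1+1/c_i(\bb)$ are non-zero in both directions. So $M_\ee$ is simple.

The torus generated by $h_1,h_2$ acts on $\B_\ee\cap\B^\lambda$, and its fixed points are the tableaux with $s_\bb=\lambda$. Hence $\chi(\B_\ee\cap\B^\lambda)$ is the multiplicity of $\lambda$ in $M_\ee$. We conclude by Theorem \ref{lift}.
\end{proof}

\begin{Remark}
Let $W_1$ and $W_2$ be the stabilizers of $h_2$ and $h_1$; these are the row and column groups. Order the bidegrees lexicographically, first by $p$ and then by $q$. This defines a tableau $\bb$ for which $W_2$ is generated by reflections in simple roots of content $-1$. So $W_2$ acts on $v_\bb$ by the sign, and $M_\ee=\HH v_\bb=\C[W]v_\bb$. Thus $F_\ee$ is a quotient of $\mathrm{Ind}_{W_2}^W\sgn$, and similarly of $\mathrm{Ind}_{W_1}^W1$, as in Young's construction. In type A, Theorem \ref{spr}~a) identifies $F_\ee$ with the skew Specht character of the diagram.
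\end{Remark}

\section{Components of Springer fibres}

Let $P$ be the parabolic subgroup with Lie algebra $\pp=\bigoplus_{p\ge0}\bigoplus_q\g_{p,q}$. Put $\uu=\nn_\pp$ and $\lev=\bigoplus_q\g_{0,q}$. The use of $P$-orbits below follows \cite{DLP}.

\begin{Theorem}\label{comp}
Suppose that $Z_{p,q}(\ee)=0$ whenever $p<0$. Then the map
$$
\bb\longmapsto\overline{P\bb\cap\B_{e_1}}
$$
is a bijection from $\Tab(\ee)$ to the set of irreducible components of $\B_{e_1}$, and $F_\ee$ is the character of $H^{\mathrm{top}}(\B_{e_1})$.
\end{Theorem}

\begin{proof}
For $p<0$, the map $\ad e_1$ is injective on $\bigoplus_q\g_{p,q}$, since otherwise the nilpotent operator $\ad e_2$ would kill a non-zero vector of its kernel. By duality, $[\pp,e_1]=\uu$. So $Pe_1$ is open in $\uu$.

Let $N'$ be the dimension of the flag variety of $\lev$, and let $\Omega=P\bb$ be a $P$-orbit in $\B$. Then $\dim\Omega=N'+\dim\uu-\dim(\uu\cap\bb)$. The variety
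$$
\{(\bb',\xi):\ \bb'\in\Omega,\ \xi\in\uu\cap\bb'\}
$$
is smooth of dimension $N'+\dim\uu$, and it maps $P$-equivariantly to $\uu$. Its fibre over $e_1$ is $\Omega\cap\B_{e_1}$. So this intersection is empty or smooth of pure dimension $N'$.

The one-parameter subgroup generated by $h_1$ preserves $\B_{e_1}$ and contracts $\Omega$ onto $\Omega^0=\Omega\cap\B_{h_1}$, which is a copy of the flag variety of $\lev$. So every connected component of $\Omega\cap\B_{e_1}$ meets $\Omega^0$.

By Lemma \ref{roots} and its proof, $R_{0,1}$ is a base of the root system of $\lev$, and $e_2$ is regular nilpotent in $\lev$. Hence exactly one point $\bb_\Omega$ of $\Omega^0$ contains $e_2$, and $\bb_\Omega$ contains $\tg$. The group $\exp(\C e_2)$ acts on the projective variety $\Omega^0\cap\B_{e_1}$. It has a fixed point in each connected component, and this point can only be $\bb_\Omega$.

It follows that $\Omega\cap\B_{e_1}$ is non-empty if and only if $\bb_\Omega$ is a standard tableau, and that it is then connected, hence irreducible. Every standard tableau is of the form $\bb_\Omega$. As the pieces $\Omega\cap\B_{e_1}$ all have the same dimension, the first assertion follows.

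By Theorem \ref{semi}, $F_\ee$ is a true character, and by Theorem \ref{spr}~c) it contains $H^{\mathrm{top}}(\B_{e_1})$. Both have degree $\Card\Tab(\ee)$, so they are equal.
\end{proof}

For a principal pair, the hypothesis holds for $(e_1,e_2)$ and for $(e_2,e_1)$. Using Theorem \ref{lift}, we obtain the following.

\begin{Corollary}\label{princ}
Let $\ee$ be principal. The irreducible components of $\B_{e_1}$ and those of $\B_{e_2}$ are both indexed by $\Tab(\ee)$, and as $W$-modules
$$
H^{\mathrm{top}}(\B_{e_1})\simeq M_\ee\simeq\sgn\otimes H^{\mathrm{top}}(\B_{e_2}).
$$
\end{Corollary}

In type A, such an indexing by Young tableaux is due to N.~Spaltenstein \cite{Sp}.

\begin{Remark}\label{E7}
One cannot replace $H^{\mathrm{top}}$ by an irreducible Springer representation. In $E_7$ there is a principal pair with both members of type $A_4+A_1$ \cite[Appendix]{G}. Here $H^{\mathrm{top}}$ is the sum of the two representations of dimension $512$, which are exchanged by the sign.
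\end{Remark}

\section{The hook formula}

Let the torus $A=(\C^*)^2$ act on $\g_{p,q}$ with weight $(p,q)$; this action comes from a homomorphism $A\to G$. For an $A$-module $V$, let $V\langle i,j\rangle$ be obtained by subtracting $(i,j)$ from all the weights. Record the contents of the weights in the Laurent polynomial $[V]=\sum\dim V_{p,q}\,u^{p-q}$, and let a bar denote the substitution $u\mapsto u^{-1}$.

The Koszul complex of $\ee$ is the complex of $A$-modules
\begin{equation}\label{kos}
\g\longrightarrow\g\langle1,0\rangle\oplus\g\langle0,1\rangle\longrightarrow\g\langle1,1\rangle .
\end{equation}
Up to sign, its maps are the differentials of the orbit map and of the commutator map at $\ee$. Its outer cohomology groups are $Z(\ee)$ and, by the Killing form, $Z(\ee)^*\langle1,1\rangle$. So the middle one, $H^1(\ee)$, satisfies
\begin{equation}\label{h1}
[H^1(\ee)]=[Z(\ee)]+\overline{[Z(\ee)]}+(u+u^{-1}-2)\,[\g].
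\end{equation}

For a standard tableau $\bb$, consider the virtual $A$-module
$$
\T_\bb=Z(\ee)-\bb+\bb\langle1,0\rangle+\bb\langle0,1\rangle-\nn_\bb\langle1,1\rangle .
$$
For a Laurent polynomial, set $\eu(\sum m_ku^k)=\prod_{k\ne0}k^{m_k}$.

\begin{Lemma}\label{weights}
\textup{a)} Every weight of content zero has multiplicity zero in $\T_\bb$.

\textup{b)} $[\T_\bb]+\overline{[\T_\bb]}=[H^1(\ee)]+r(u+u^{-1})$.

\textup{c)} The number $\eu[\T_\bb]$ does not depend on $\bb$.
\end{Lemma}

\begin{proof}
Consider the weight $(k,k)$. If $k\ge0$, its multiplicity is the alternating sum of the dimensions in the exact sequence of Lemma \ref{lef}, because $\bb$ contains $\tg$ and all northeast root spaces. If $k<0$, it occurs in none of the five terms, by Lemma \ref{lef} and Lemma \ref{roots}~a). This proves a).

Since $[\bb]=r+[\nn_\bb]$, we have
$$
[\T_\bb]=[Z(\ee)]+r(u+u^{-1}-1)+(u+u^{-1}-2)[\nn_\bb].
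$$
Together with $[\g]=r+[\nn_\bb]+\overline{[\nn_\bb]}$ and \eqref{h1}, this gives b). The roots of $\nn_\bb$ are the northeast roots and one root from each pair $\pm\alpha$ of mixed roots. A mixed root of content $c$ contributes the factor $(c+1)(c-1)/c^2$ to $\eu[\T_\bb]$. This factor is even in $c$, whence c).
\end{proof}

By a) and b), $[H^1(\ee)]$ is symmetric and has no constant term. We may therefore make the following definition.

\begin{Definition}
The {\bf hook lengths} of $\ee$ are the positive integers $\ell_j$, $1\le j\le\dim Z(\ee)$, such that $[H^1(\ee)]=\sum_j(u^{\ell_j}+u^{-\ell_j})$. Their product is $\Hook(\ee)$.
\end{Definition}

By \eqref{h1}, the hook lengths depend only on the graded dimensions of $\g$ and $Z(\ee)$. For the classical distinguished pairs, they can thus be read off from \cite[Theorem 2.9]{Y}.

We shall use equivariant multiplicities \cite[\S4]{Br}. View a weight $(p,q)$ as the linear form $pa+qb$. A fixed point $x$ of an $A$-scheme $X$ is non-degenerate if $0$ is not a weight of $T_xX$. There is then a map $\varepsilon_x$ from the equivariant Chow group of $X$ to $\Q(a,b)$. It is linear over $\mathbb Z[a,b]$ and depends only on a neighbourhood of $x$. It has the following properties.
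\begin{itemize}
\item The product of $\varepsilon_x[X]$ and the weights of $T_xX$ is a polynomial, the multidegree of the tangent cone in $T_xX$. It is $1$ at a smooth point. For a hypersurface in a smooth scheme with tangent space $T_xX$, it is up to sign the weight of the equation.
\item If $\pi:Y\to X$ is proper and equivariant, and the fixed points $y$ in $\pi^{-1}(x)$ are non-degenerate, then $\varepsilon_x(\pi_*\zeta)=\sum_y\varepsilon_y(\zeta)$.
\end{itemize}

Identify $\g\oplus\g$ with the middle term of \eqref{kos}, so that $A$ fixes $\ee$. Let $\Com\subset\g\oplus\g$ be the commuting scheme. It is irreducible of dimension $\dim\g+r$ \cite{Ri}, and it is smooth on the dense open set where the first element is regular semisimple.

Choose an $A$-stable complement $\Sigma$ to the tangent space of $G\ee$ at $\ee$. Let $S$ be the open subset of $\ee+\Sigma$ along which the action map $G\times(\ee+\Sigma)\to\g\oplus\g$ is smooth. It is $A$-stable and contains $\ee$. Put $\Com_S=\Com\cap S$. The map $G\times\Com_S\to\Com$ is smooth. So $\Com_S$ is generically reduced, of pure dimension
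$$
d=\dim S-2N=r+\dim Z(\ee),
$$
and its tangent space at $\ee$ is $H^1(\ee)$. Let $m(a,b)$ be the multidegree of its tangent cone at $\ee$, and define
$$
\mu(\ee)=|m(1,-1)| .
$$

\begin{Theorem}\label{hook}
For every skew pair,
$$
\dim M_\ee=\Card\Tab(\ee)=\frac{|W|\,\mu(\ee)}{\Hook(\ee)} .
$$
\end{Theorem}

\begin{proof}
Let
$$
Y=\{(\bb,x_1,x_2)\in\B\times S:\ x_1,x_2\in\bb\}.
$$
This is the inverse image of $S$ under a $G$-equivariant map from a vector bundle over $\B$, and such a map is transverse to $S$. So $Y$ is smooth of dimension $\dim S-N$. The commutator $[x_1,x_2]$ is an $A$-invariant section $\theta$ of the vector bundle of rank $N$ on $Y$ with fibres $\nn_\bb\langle1,1\rangle$. Let $Y_0$ be its zero scheme and $\zeta$ its localized top Chern class. This is an equivariant class of dimension $d$ on $Y_0$.

The projection $\pi:Y_0\to\Com_S$ is proper. Over the dense open set where $x_1$ is regular semisimple, it is \'etale of degree $|W|$, because $x_2$ then lies in every Borel subalgebra containing $x_1$. The equivariant Chow group of $\Com_S$ in dimension $d$ is free on the irreducible components. Therefore
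$$
\pi_*\zeta=|W|\,[\Com_S].
$$

The fixed points of $A$ in $\pi^{-1}(\ee)$ are the standard tableaux. At a tableau $\bb$, transversality gives
$$
T_{(\bb,\ee)}Y=\g/\bb+\bb\langle1,0\rangle+\bb\langle0,1\rangle-\g/Z(\ee)=\T_\bb+\nn_\bb\langle1,1\rangle
$$
as virtual $A$-modules. The part of weight zero of this tangent space is the part $\Sigma_0$ of weight zero of $\Sigma$. On it, $d\theta$ is the second map of \eqref{kos}. By Lemma \ref{lef} with $p=q=0$, this is an isomorphism $\Sigma_0\to\g_{1,1}$. In particular, $(\bb,\ee)$ is a non-degenerate fixed point of $Y_0$.

Trivialize the vector bundle equivariantly near this point. The components of $\theta$ of weight zero cut out a smooth scheme, in which the point is non-degenerate. The other components multiply its fundamental class by the product of their weights. Hence $\varepsilon_{(\bb,\ee)}(\zeta)$ is the inverse of the product of the weights of $\T_\bb$, taken with their multiplicities.

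Now use $\varepsilon_\ee(\pi_*\zeta)=\sum_\bb\varepsilon_{(\bb,\ee)}(\zeta)$. By Lemma \ref{weights}~a) and~b), no weight of $\T_\bb$ or of $H^1(\ee)$ vanishes at $(a,b)=(1,-1)$. Evaluating there, we obtain
$$
\frac{|W|\,m(1,-1)}{\eu[H^1(\ee)]}=\sum_{\bb\in\Tab(\ee)}\frac1{\eu[\T_\bb]} .
$$
By Lemma \ref{weights}~c), all the terms on the right are equal. By Lemma \ref{weights}~b),
$$
(\eu[\T_\bb])^2=\big|\eu[H^1(\ee)]\big|=\Hook(\ee)^2 .
$$
Taking absolute values gives the theorem.
\end{proof}

We now compute $\mu(\ee)$ for principal and almost principal pairs. Part b) below, and nothing else in this paper, uses the theorem of J.~Sempliner and X.~Yang \cite[Theorem 1.2]{SY} that the scheme $\Com$ is normal, hence reduced.

\begin{Corollary}\label{prod}
\textup{a)} If $\ee$ is principal, the number of irreducible components of $\B_{e_1}$ is
$$
\Card\Tab(\ee)=\frac{|W|}{\ell_1\cdots\ell_r}.
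$$

\textup{b)} Let $\ee$ be a skew pair with $\dim Z(\ee)=r+1$, and let $(p,q)$ be the bidegree of the line $Z(\ee)/Z_+(\ee)$. Then
$$
\Card\Tab(\ee)=\frac{|W|\,|p-q|}{\ell_1\cdots\ell_{r+1}} .
$$
This is the number of irreducible components of $\B_{e_1}$ if $p>0$, and of $\B_{e_2}$ if $q>0$.
\end{Corollary}

\begin{proof}
We have $\dim H^1(\ee)-d=\dim Z(\ee)-r$. In case a), $\Com_S$ is therefore smooth at $\ee$, and $\mu(\ee)=1$.

In case b), the tangent space of $\Com$ at $\ee$ has dimension $\dim\Com+1$. Being reduced, $\Com$ is near $\ee$ a hypersurface in a smooth variety. So its ideal $I$ in the local ring of $\g\oplus\g$ at $\ee$ is minimally generated by $2N$ functions $g_i$. Write the commutator map as $\sum g_iv_i$, where the $v_i$ are $\g$-valued functions. Its components generate $I$, so the vectors $v_i(\ee)$ are linearly independent. Their span $U$ is $A$-stable, and $U\langle1,1\rangle$ is dual to the space of minimal generators of $I$.

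For $t\ne0$, the pair $\ee+t\hh$ is the image of $t\hh$ under $\exp(-t^{-1}\ad(e_1+e_2))$. Its centralizer $Z_t$ has dimension $r$ and lies in $\bigoplus_{i,j\ge0}\g_{i,j}$. As $t\to0$, it tends to a subspace of $Z_+(\ee)$, hence to $Z_+(\ee)$. The differential of the commutator map at $\ee+t\hh$ has image $Z_t^\perp$, of dimension $2N$. For small $t$, this image lies in the span of the $v_i(\ee+t\hh)$, so it equals this span. In the limit, $U=Z_+(\ee)^\perp$.

The equations with independent linear parts correspond to the subspace $Z(\ee)^\perp$ of $U$. The remaining equation thus corresponds to the line $(Z_+(\ee)^\perp/Z(\ee)^\perp)\langle1,1\rangle$, whose weight is $(-p-1,-q-1)$. Hence $\mu(\ee)=|p-q|$. Finally, $pq<0$ by Lemma \ref{lef}, so the assertion on components follows from Theorem \ref{comp}.
\end{proof}

\begin{Example}
1. Let $e_1$ be regular nilpotent and $e_2=0$. There is one tableau. The weights of $H^1(\ee)$ are $(m_i,-1)$ and $(-m_i-1,0)$, where the $m_i$ are the exponents. So the hook lengths are the degrees $m_i+1$, and Corollary \ref{prod}~a) says that their product is $|W|$.

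2. For a Young diagram with $n$ boxes and $\g=\mathfrak{sl}_n$, the $\ell_j$ are the usual hook lengths, with one $1$ omitted. We recover the classical hook formula.

3. The pair of Remark \ref{E7} has $1024$ tableaux, so the product of its hook lengths is $2835$.

4. In $\mathfrak{so}_5$, take the diagram $\{(-1,1),(-1,0),(0,0),(1,0),(1,-1)\}$. The centralizer has bidegrees $(1,0)$, $(0,1)$, $(2,-1)$, and the hook lengths are $1,2,4$. Corollary \ref{prod}~b) gives $8\cdot3/8=3$ tableaux. They correspond to the three lines in the subregular Springer fibre.

5. For the pair in $\mathfrak{so}_7$ of \cite[Example 2.10]{Y}, the centralizer has contents $0,\pm1,\pm3$, and the hook lengths are $1,2,2,4,4$. There are $6$ tableaux. Theorem \ref{hook} now measures the singularity of the commuting variety: it gives $\mu(\ee)=8$.
\end{Example}

\end{document}
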